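\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Ksep}{{K^{\mathrm{sep}}}}
\newcommand{\Kvsep}{{K_v^{\mathrm{sep}}}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Selhat}{\widehat{\Sel}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

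\numberwithin{equation}{section}

\begin{document}

\title[The Brauer-Manin obstruction for nonisotrivial curves]
{The Brauer-Manin obstruction for nonisotrivial curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Creutz and Voloch: on a nonisotrivial curve of genus at least $2$ over a global function field, every adelic point orthogonal to the Brauer group is rational.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field of characteristic $p>0$, with separable and algebraic closures $\Ksep\subset\Kbar$. A curve over $K$ is isotrivial if over $\Kbar$ it becomes isomorphic to the base change of a curve over $\overline{\F}_p$. We give a short proof of the following result of Creutz and Voloch \cite[Theorem 1.1]{CV}.

\begin{Theorem}\label{thm:BM}
Every nonisotrivial, smooth, projective, geometrically irreducible curve $X/K$ of genus at least $2$ satisfies $X(\A_K)^{\Br}=X(K)$.
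\end{Theorem}

Poonen and Voloch \cite{PV} had obtained this for curves lying in an abelian variety $A$ with $A(\Ksep)[p^\infty]$ finite and with no nonzero isotrivial quotient over $\Kbar$. More recently Creutz \cite{Creutz} has treated subvarieties of any dimension. He retains the second of these hypotheses, so his main theorems do not contain Theorem~\ref{thm:BM}.

Following these papers and \cite{Scharaschkin}, we work inside an abelian variety $A/K$. Let $\Sel^N(A)\subset\HH^1(K,A[N])$ be the group of fppf cohomology classes which, at each place $v$, restrict to the Kummer class of a point of $A(K_v)$. Put $\Selhat(A)=\varprojlim_N\Sel^N(A)$. Global duality shows that the natural map $\Selhat(A)\to\prod_v\varprojlim_N A(K_v)/NA(K_v)=A(\A_K)$ is injective, and that
\begin{equation}\label{eq:duality}
	\overline{A(K)}\subset A(\A_K)^{\Br}\subset\Selhat(A)\subset A(\A_K)\,,
\end{equation}
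where the bar denotes closure in the adelic topology. This holds for every $A/K$, with no assumption on its Tate-Shafarevich group; see \cite[Proposition 4.3 and Theorem E]{PV}, which rest on \cite{GAT}. We deduce Theorem~\ref{thm:BM} from the next statement, which is \cite[Theorem 1.2 and Remark 4.1]{CV}.

\begin{Theorem}\label{thm:Sel}
If a curve $X$ as in Theorem~\ref{thm:BM} is a closed subvariety of an abelian variety $A/K$, then
\[
	X(K)=X(\A_K)\cap\overline{A(K)}=X(\A_K)\cap\Selhat(A)\,.
\]
\end{Theorem}

The outline is that of \cite{PV} and \cite{CV}. The components of a point of $X(\A_K)\cap\Selhat(A)$ are shown first to lie in a finite set, and then to differ by torsion. We simplify both steps.

The first step is Proposition~\ref{prop:finite}. Like \cite{CV}, we begin with the idea of \cite{Voloch,AV} of factoring multiplication by $p^n$ through Frobenius. In \cite[Section 2]{CV} a field of definition is then carried down an inseparable cover and an \'etale cover, by appeal to several results from those two papers. We use instead one rigidity lemma, an infinitesimal form of the de Franchis-Severi theorem, which follows from the vanishing of sections of line bundles of negative degree. The passage to an infinitesimal deformation is in the spirit of the jet space arguments of \cite{BV,RosslerML}. For finiteness statements of the same shape under other hypotheses, see \cite{BV} and \cite[Lemma 6.2]{Hrushovski}.

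The larger saving is in the second step. There \cite{CV} uses Selmer groups attached to an isogeny which R\"ossler constructs in the appendix of that paper. Its existence depends on semiabelian reduction and on a finiteness theorem for isomorphism classes of abelian varieties. The later treatment in \cite[Sections 3 and 4]{Creutz} uses the same isogeny, together with Chebotarev's theorem and a cohomological result of Serre \cite{Serre}. We observe that it is enough to know that $\bigcap_n p^nA(\Ksep)$ is a torsion group. This fact is also due to R\"ossler \cite{RosslerI}, and in Proposition~\ref{prop:torsion} we prove it in a few lines by reduction at a single place. The choice of that place and the use of the characteristic polynomial of Frobenius have a counterpart in the adaptation of Serre's result in \cite[Section 3]{Creutz}.

Besides the duality statement above, which the earlier proofs also use, we need only the finite generation of $A(K)$, the existence of the coarse moduli scheme of curves, and textbook facts on curves and abelian varieties. Both steps are particular to characteristic $p$, and they do not bear on the question over number fields raised in \cite{Scharaschkin,Skorobogatov}.

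\section{Points of a curve in a coset of $p^nA(\Ksep)$}

Throughout this section $X\subset A$ is as in Theorem~\ref{thm:Sel}.

\begin{Proposition}\label{prop:finite}
If $q$ is a sufficiently large power of $p$, then $X(\Ksep)$ meets every coset of $qA(\Ksep)$ in $A(\Ksep)$ in a finite set.
\end{Proposition}

We first show that a deformation of a curve of genus at least $2$ is trivial as soon as it is dominated by a trivial deformation.

\begin{Lemma}\label{lem:rigid}
Let $k$ be an algebraically closed field of characteristic $p$ and let $R=k[\eps]/(\eps^q)$ with $q\ge1$. Let $\calX$ be a smooth proper $R$-scheme whose closed fibre $X_0$ is a connected curve of genus $g\ge2$. Suppose there are a smooth proper connected curve $C/k$ and an $R$-morphism $f:C_R\to\calX$ whose reduction $f_0:C\to X_0$ is nonconstant. Then $\calX\simeq(X_0)_R$ over $R$.
\end{Lemma}

\begin{proof}
For any such $C$, the morphism $f$ is determined by $f_0$. Indeed, two lifts of $f_0$ which agree modulo $\eps^i$ differ modulo $\eps^{i+1}$ by a global section of $f_0^*T_{X_0}$, and this line bundle has negative degree.

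After replacing $C$ by a finite cover we may suppose that the field extension $k(C)/k(X_0)$ is normal. Let $G=\Aut(k(C)/k(X_0))$. For $\sigma\in G$ the morphisms $f\circ\sigma_R$ and $f$ have the same reduction, so they are equal. Hence $f$ factors through $C_R/G=(C/G)_R$. Replacing $C$ by $C/G$, we may suppose that $f_0$ is purely inseparable. Then $C$ has genus $g$ \cite[Proposition IV.2.5]{Hartshorne}.

Suppose $\deg f_0>1$. The differential $df$ is a global section of the line bundle $\calL=\Omega^1_{C_R/R}\otimes f^*T_{\calX/R}$, and
\[
	\deg(\calL|_C)=(2g-2)(1-\deg f_0)<0\,.
\]
The filtration of $\calL$ by the $\eps^i\calL$ has successive quotients isomorphic to $\calL|_C$, so $df=0$. The kernel of $d$ on $\calO_C\otimes_kR$ is $\calO_C^p\otimes_kR$, so $f$ factors through the relative Frobenius $C_R\to(C^{(p)})_R$. We may therefore replace $C$ by $C^{(p)}$, which divides $\deg f_0$ by $p$. After finitely many such steps $f_0$ is an isomorphism. Then so is $f$, because its source and target are flat over $R$.
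\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Write $E=\Ksep$ and $k=\Kbar$, and let $g$ be the genus of $X$. Let $M_g$ be the coarse moduli scheme of curves of genus $g$ \cite[Chapters 5 and 7]{GIT}. Thus an isomorphism class of smooth proper curves of genus $g$ over a scheme $S$ determines a morphism $S\to M_g$, compatibly with base change, and this assignment is bijective when $S$ is the spectrum of an algebraically closed field. Let $\kappa\subset K$ be the residue field at the image of the morphism $\Spec K\to M_g$ determined by $X$. As $X$ is not isotrivial, $\kappa$ contains an element $j$ transcendental over $\F_p$. For all large powers $q$ of $p$ we have $j\notin K^q$, and then $j\notin E^q$ because $E/K$ is separable. Fix such a $q$.

Suppose that $X(E)\cap(a+qA(E))$ is infinite for some $a\in A(E)$. Let $\Gamma\subset A_E$ be the Zariski closure, with its reduced structure, of the infinite set
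\[
	\{\,y\in A(E) : a+qy\in X(E)\,\}\,.
\]
Its $E$-points are dense, so $\Gamma$ is geometrically reduced. In particular its base change $\Gamma^{(q)}$ along the $q$-th power map $E\to E$ is reduced. Multiplication by $q$ on $A$ is the composite of the relative Frobenius $F:A\to A^{(q)}$ and an isogeny $V:A^{(q)}\to A$. Since $F$ maps $\Gamma$ onto the reduced scheme $\Gamma^{(q)}$, the map $y\mapsto a+V(y)$ restricts to a finite morphism
\[
	h:\Gamma^{(q)}\to X_E\,.
\]
Being infinite, $\Gamma^{(q)}$ therefore has dimension $1$.

Now consider the $k$-algebra $R=E\otimes_{E^q}k$. If $t$ is a separating variable for $K$, then $E=E^q(t)$ has degree $q$ over $E^q$, so $R=k[\eps]/(\eps^q)$ with $\eps=t\otimes1-1\otimes t$. Define $\alpha,\beta:E\to R$ by
\[
	\alpha(x)=x\otimes1\,,\qquad\beta(x)=1\otimes x\,,
\]
and write $\alpha^*,\beta^*$ for base change along these maps. Modulo $\eps$ both maps are the inclusion $E\subset k$. They agree on $q$-th powers, so
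\[
	\alpha^*\Gamma^{(q)}=\beta^*\Gamma^{(q)}=(\Gamma^{(q)}_k)_R\,.
\]
Let $C$ be the normalization of a one-dimensional irreducible component of $\Gamma^{(q)}_k$. The composite
\[
	C_R\longrightarrow(\Gamma^{(q)}_k)_R=\alpha^*\Gamma^{(q)}\xrightarrow{\ \alpha^*h\ }\alpha^*X_E
\]
is nonconstant modulo $\eps$, since $h$ is finite. Lemma~\ref{lem:rigid} gives $\alpha^*X_E\simeq(X_k)_R=\beta^*X_E$. These two curves thus determine the same morphism $\Spec R\to M_g$, which means that $\alpha$ and $\beta$ agree on $\kappa$. So $j\otimes1=1\otimes j$. But $1$ and $j$ are linearly independent over $E^q$, so $1\otimes1$ and $j\otimes1$ are linearly independent over $k$. This is a contradiction.
\end{proof}

\section{Infinitely $p$-divisible points on abelian varieties}

For each place $v$ of $K$ we fix a $K$-embedding $\Ksep\subset\Kvsep$, and we write $\F_v$ for the residue field at $v$. The following is the theorem of R\"ossler \cite{RosslerI} mentioned in the introduction.

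\begin{Proposition}\label{prop:torsion}
For any abelian variety $A/K$, every element of $\bigcap_{n\ge1}p^nA(\Ksep)$ has finite order.
\end{Proposition}

\begin{proof}
Let $z$ be such an element. A finite separable extension of $K$ does not change $\Ksep$, so we may suppose that $z$ and the finitely many points of $A(\Ksep)[p]$ lie in $A(K)$. Choose a place $v$ at which $A$ has good reduction $A_v$ and no nonzero point of $A(\Ksep)[p]$ reduces to $0$. Then
\[
	U=\ker\bigl(A(\Ksep)\to A_v(\overline{\F}_v)\bigr)
\]
has no $p$-torsion, and it is stable under $D=\Gal(\Kvsep/K_v)$.

Let $\varphi\in D$ lift the Frobenius automorphism of $\overline{\F}_v/\F_v$, and let $\chi\in\Z[T]$ be the characteristic polynomial of the Frobenius endomorphism of $A_v$. Since $\chi$ annihilates that endomorphism, $\chi(\varphi)$ maps $A(\Ksep)$ into $U$. On $A(K)$ it acts as multiplication by the positive integer $m=\chi(1)=\#A_v(\F_v)$.

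Given $n\ge1$, write $z=p^ny$ with $y\in A(\Ksep)$ and put $w=\chi(\varphi)y$. Then $w\in U$ and $p^nw=mz$. As $U$ has no $p$-torsion, these two conditions determine $w$, so $w$ is fixed by $D$. Hence $w$ lies in the kernel $U_v$ of the reduction map $A(K_v)\to A_v(\F_v)$. It follows that $mz\in\bigcap_np^nU_v$, which is zero because $U_v$ is a pro-$p$ group.
\end{proof}

\section{Proofs of the theorems}

We need two standard observations. The second is a variant of \cite[Lemma 5.1]{PV}.

\begin{Lemma}\label{lem:sep}
Let $Y$ be a scheme of finite type over $K$ with $Y(\Ksep)$ finite. For every place $v$ we have $Y(K_v)\subset Y(\Ksep)$ inside $Y(\Kvsep)$.
\end{Lemma}

\begin{proof}
If $t\in K$ is a uniformizer at $v$, then $K^{1/p}=K(t^{1/p})$ and $t\notin K_v^p$. So the extension $K_v/K$ is separable. Let $W\subset Y$ be the reduced closure of the image of a point $\Spec K_v\to Y$. The function field of $W$ embeds in $K_v$, so $W$ is generically smooth over $K$ and its $\Ksep$-points are dense. There are only finitely many of them, so $W$ is the spectrum of a finite separable extension of $K$.
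\end{proof}

\begin{Lemma}\label{lem:saturated}
For any abelian variety $A/K$, the group $\Selhat(A)/A(K)$ is torsion free.
\end{Lemma}

\begin{proof}
In the limit, the Kummer sequences give an exact sequence
\[
	0\to\varprojlim_NA(K)/NA(K)\to\Selhat(A)\to\varprojlim_N\HH^1(K,A)[N]\,.
\]
The last term is a Tate module, so it is torsion free. Since $A(K)$ is finitely generated, say of rank $r$, the quotient of the first term by $A(K)$ is isomorphic to $(\widehat{\Z}/\Z)^r$. This is also torsion free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sel}]
By \eqref{eq:duality} it is enough to show that any $P=(P_v)_v\in X(\A_K)\cap\Selhat(A)$ lies in $X(K)$.

Let $q$ be a power of $p$ large enough for Proposition~\ref{prop:finite}, and let $\xi_q\in\Sel^q(A)$ be the corresponding component of $P$. Twisting the $A[q]$-torsor $q:A\to A$ by $\xi_q$ gives a finite $K$-morphism $\pi_q:A_q\to A$. Here $A_q$ is a torsor under $A$, and $\pi_q(y+x)=\pi_q(y)+qx$ for points $y$ of $A_q$ and $x$ of $A$. Each $P_v$ lifts to $A_q(K_v)$, because its Kummer class is the restriction of $\xi_q$. Being smooth, $A_q$ has a $\Ksep$-point, so
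\[
	S_q=\pi_q(A_q(\Ksep))
\]
is a coset of $qA(\Ksep)$. It is stable under $\Gal(\Ksep/K)$. By Proposition~\ref{prop:finite} the set $X(\Ksep)\cap S_q$ is finite, so $Y=\pi_q^{-1}(X)$ has finitely many $\Ksep$-points. Lemma~\ref{lem:sep}, applied to a lift of $P_v$ to $Y(K_v)$, shows that $P_v\in X(\Ksep)\cap S_q$.

Thus all of the $P_v$ lie in the finite Galois stable set
\[
	\Sigma=X(\Ksep)\cap\bigcap_qS_q\,,
\]
where $q$ runs over the powers of $p$ considered above. The difference of two points of $\Sigma$ lies in $\bigcap_np^nA(\Ksep)$, so it has finite order by Proposition~\ref{prop:torsion}. Hence there is an integer $m\ge1$ such that $m\Sigma$ consists of a single point $b$. This point is Galois invariant, so $b\in A(K)$. We have $mP_v=b$ for every $v$, that is, $mP=b$ in $\Selhat(A)\subset A(\A_K)$. Lemma~\ref{lem:saturated} now gives $P\in A(K)\cap X(\A_K)=X(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
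We embed $X$ in an abelian variety by a construction of Poonen recorded in \cite[Remark 4.2]{CV}. Choose a finite separable extension $L/K$ with $X(L)\ne\emptyset$. An Abel-Jacobi map $X_L\to\Jac(X_L)$ corresponds to a $K$-morphism from $X$ to the abelian variety $A=\Res_{L/K}\Jac(X_L)$. This is a closed immersion, since over $\Ksep$ its components are Abel-Jacobi embeddings. Global reciprocity, functoriality of the Brauer-Manin pairing and \eqref{eq:duality} give
\[
	X(K)\subset X(\A_K)^{\Br}\subset X(\A_K)\cap A(\A_K)^{\Br}\subset X(\A_K)\cap\Selhat(A)\,,
\]
and the last set is $X(K)$ by Theorem~\ref{thm:Sel}.
\end{proof}

\end{document}
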